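\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\usepackage[shortlabels]{enumitem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lem}[theorem]{Lemma.}
\newtheorem{prop}[theorem]{Proposition.}
\newtheorem{coro}[theorem]{Corollary.}
\theorembodyfont{\rmfamily}
\newtheorem{defi}[theorem]{Definition.}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}{\par\noindent{\bf Proof}\quad}{\hfill$\square$\par\medskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Fun}{\mathcal{F}_{p,k}^{A}}
\newcommand{\At}{[\mathcal{A}t_p]}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Ext}{\mathrm{Ext}}
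\newcommand{\te}{\widetilde{e}}

\title{A Short Proof of the Block Decomposition of Fibered $p$-biset Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Co\c{s}kun and Muslumov proved that, when $p$ is invertible in the coefficient
ring, the category of $\CC^\times$-fibered $p$-biset functors is a direct
product of subcategories indexed by atoric $p$-groups. We give a short proof of
this theorem. It rests on a single commutation rule between transitive fibered
bisets and certain idempotents attached to normal subgroups. The proof produces
the same central idempotents, and it applies to every abelian fiber group with
finitely many elements of order $p$. In particular it also proves Bouc's
decomposition of ordinary $p$-biset functors. As an application, we recover the
vertices of the simple functors.
\end{abstract}

\section{Introduction}

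Bouc's biset functors \cite{B96,Bbook} treat induction, restriction, inflation
and deflation within one framework. Let $k$ be a commutative ring in which the
prime $p$ is invertible. Bouc showed in \cite{B16} that the category of biset
functors on $p$-groups over $k$ is a direct product of subcategories indexed by
the \emph{atoric} $p$-groups, those with no direct factor of order $p$. See also
\cite[Section 5.2.1]{BR}.

Boltje and Co\c{s}kun \cite{BC} enlarged the biset category by letting
stabilizers carry characters with values in an abelian group $A$. For
$A=\CC^\times$, Co\c{s}kun and Muslumov \cite{CM} extended Bouc's theorem to the
resulting fibered biset functors. Their proof follows the route of \cite{B16}
and keeps track of a character at each step. It builds idempotents
$\varphi_{K,\kappa}^G$ in a truncated algebra and determines, by M\"obius
cancellation, which bisets annihilate them. It then reduces to faithful
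characters, forms orbit sums under outer automorphisms, and proves by a double
coset computation that the induced idempotents, indexed by minimal sections and
orbits of characters, are orthogonal. Finally it compares atoric parts through
Goursat's theorem. We know of no other proof.

The aim of this paper is to prove the theorem without these steps. We use two
observations. The first is that the characters should be summed out at the
start. For $N\unlhd G$, let $\sigma_N^G$ be the sum of the idempotents
$e_{(N,\nu)}^G$ of \cite{BC} over all $G$-invariant characters $\nu$ of $N$. If
$U\le G\times H$ projects onto both factors, then multiplication by $\sigma_N^G$
enlarges $U$ by $N$ and extends a given character $\upsilon$ of $U$ in all
possible ways. Consequently
\begin{equation}\label{eq:intro}
\sigma_{p_1(W)}^G\cdot[U,\upsilon]=[U,\upsilon]\cdot\sigma_{p_2(W)}^H
\qquad\text{for every } W\unlhd U,
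\end{equation}
with no condition on $\upsilon$. The second observation is that $G$ and $H$
should be compared inside the Frattini subgroup of the stabilizer $U$. Applied
to subgroups $W\le\Phi(U)$, Equation (\ref{eq:intro}) shows in a few lines that
there are no morphisms between different blocks.

The main result, Theorem \ref{thm:main}, is the equivalence
\[
\Fun\;\simeq\;\prod_{M\in\At}\widehat{c}_M\Fun
\]
for the category $\Fun$ of $A$-fibered $p$-biset functors over $k$. Here $M$
runs over the atoric $p$-groups up to isomorphism, and $A$ is any abelian group
with finitely many elements of order $p$. The case $A=\CC^\times$ is
\cite[Theorem 5.7]{CM}, and the case $A=1$ is the decomposition of
\cite[Section 7]{B16}. Apart from textbook facts on $p$-groups and Burnside
rings, the proof uses only the Mackey formula. After the proof we determine
where the idempotents are non-zero and check that they are those of \cite{CM}.
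Section \ref{sec:app} treats vertices. We do not reprove the finer decomposition
of the evaluations $F(G)$ in \cite[Section 4]{CM}, which the argument does not
need.

Several ingredients are taken from earlier work. The plan of cutting by the top
idempotent of the Burnside ring and by normal subgroups inside the Frattini
subgroup is Bouc's, as is the deduction of centrality from a vanishing statement.
Lemma \ref{lem:atoric} is a form of \cite[Proposition 6.6]{B16}. Theorem
\ref{thm:vanish} is the counterpart of \cite[Theorem 5.2]{CM}, and the commutation
of the individual $e_{(N,\nu)}^G$ with inflation and deflation, a precursor of
(\ref{eq:intro}), is in \cite[Lemma 3.6]{CM}. Proposition \ref{prop:theta} is the
usual splitting of the M\"obius algebra of a lattice \cite{So,Gr}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ is a prime, $k$ is a non-zero commutative ring with
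$p\in k^\times$, and $A$ is a multiplicatively written abelian group with
finitely many elements of order $p$. All groups other than $A$ are finite
$p$-groups. A \emph{character} of $G$ is a homomorphism $G\to A$. The hypothesis
on $A$ says that each $G$ has finitely many characters, and this is its only use.

\begin{nothing}{\bf Fibered bisets.}
We recall what we need from \cite[Sections 1 and 2]{BC}. The $k$-module
$B_k^A(G,H)$ is free on the classes $[U,\upsilon]$ of transitive $A$-fibered
$(G,H)$-bisets. These are indexed by the $G\times H$-conjugacy classes of pairs
consisting of a subgroup $U\le G\times H$ and a character $\upsilon$ of $U$. We
write $p_1,p_2$ for the two projections, and call $U$ \emph{covering} if
$p_1(U)=G$ and $p_2(U)=H$. For $V\le H\times H'$ with a character $\omega$, put
\begin{gather*}
U*V=\{(g,h')\mid (g,h)\in U \text{ and } (h,h')\in V\text{ for some }h\in H\},\\
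(\upsilon*\omega)(g,h')=\upsilon(g,h)\,\omega(h,h').
\end{gather*}
The product of basis elements is given by the \emph{Mackey formula}
\cite[Corollary 2.5]{BC}:
\begin{equation}\label{eq:mackey}
[U,\upsilon]\cdot[V,\omega]=\sum_{t\in p_2(U)\backslash H/p_1(V)}
\big[\,U*{}^{(t,1)}V,\ \upsilon*{}^{(t,1)}\omega\,\big].
\end{equation}
A term is omitted when its character is not well defined, that is, when it
depends on the choice of $h$. If $p_2(U)=H$ or $p_1(V)=H$, there is only one
double coset. Taking \emph{opposites}, which exchanges the two coordinates and
inverts the character, reverses products.

Let $\Delta(X)=\{(x,x)\mid x\in X\}$. The identity of $B_k^A(G,G)$ is
$[\Delta(G),1]$. For $T\le P$, the pair $(\Delta(T),1)$ defines
$\Ind_T^P\in B_k^A(P,T)$ and $\Res_T^P\in B_k^A(T,P)$. By (\ref{eq:mackey}), for
$V\le T\times T$ the product $\Ind_T^P\,[V,\omega]\,\Res_T^P$ is $[V,\omega]$,
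with $V$ now regarded as a subgroup of $P\times P$.
\end{nothing}

\begin{nothing}{\bf Fibered $p$-biset functors.}
Consider the $k$-linear category whose objects are the finite $p$-groups and
whose morphisms from $H$ to $G$ are the elements of $B_k^A(G,H)$. We write $\Fun$
for the abelian category of $k$-linear functors from it to $k$-modules.
\end{nothing}

\begin{nothing}{\bf The Burnside ring.}\label{no:burnside}
See \cite[Chapter 2]{Bbook}. An element $y$ of the commutative ring
$\ZZ[1/p]\otimes B(G)$ is determined by its \emph{marks} $|y^Y|$ for $Y\le G$.
The mark at $Y$ is the ring homomorphism that counts $Y$-fixed points. For
$Y,T\le P$ and $y\in \ZZ[1/p]\otimes B(T)$ one has
\begin{equation}\label{eq:marks}
\big|(\Ind_T^Py)^Y\big|=\frac1{|T|}\sum_{g\in P,\ Y^g\le T}\big|y^{Y^g}\big|.
\end{equation}
The rule $[G/X]\mapsto[\Delta(X),1]$ defines a ring homomorphism
$y\mapsto\widetilde y$ from $\ZZ[1/p]\otimes B(G)$ to $B_k^A(G,G)$. Checking on
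the elements $[T/X]$ shows that the image of $\Ind_T^Py$ is
$\Ind_T^P\,\widetilde y\,\Res_T^P$.
\end{nothing}

\begin{nothing}{\bf Atoric $p$-groups.}
The Frattini subgroup $\Phi(G)$ is generated by the commutators and $p$-th
powers. Hence a surjective homomorphism maps Frattini subgroup onto Frattini
subgroup. We put
\[
\calN(G)=\{N\unlhd G\mid N\le\Phi(G)\}.
\]
A $p$-group is \emph{atoric} if it has no direct factor of order $p$, and $\At$
is a set of representatives of the isomorphism classes of atoric $p$-groups. By
the Krull--Remak--Schmidt theorem, $P\cong P^@\times E$ with $P^@$ atoric and $E$
elementary abelian, and this determines the \emph{atoric part} $P^@$ up to
isomorphism.
\end{nothing}

\begin{lem}\label{lem:atoric}
If $N\unlhd G$, then $(G/N)^@\cong\big(G/(N\cap\Phi(G))\big)^@$.
\end{lem}
\begin{proof}
Factoring out $N\cap\Phi(G)$, we may assume that $N\cap\Phi(G)=1$. Then $N$
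embeds in the elementary abelian group $G/\Phi(G)$. Let $C/\Phi(G)$ be a
complement to its image. Then $C\unlhd G$, $CN=G$ and $C\cap N=1$. So
$G\cong(G/N)\times N$ with $N$ elementary abelian.
\end{proof}

\section{Commuting idempotents in $B_k^A(G,G)$}\label{sec:idem}

In this section we attach an element $\theta_K^G$ to each $K\in\calN(G)$. It is
a product of commuting idempotents of two kinds, coming from normal subgroups and
from maximal subgroups. We drop the superscript $G$ when it is clear.

\begin{defi}
Let $N\unlhd G$ and $\Delta_N(G)=(N\times1)\Delta(G)$. A $G$-invariant character
$\nu$ of $N$ gives the character $\phi_\nu(g,h)=\nu(gh^{-1})$ of $\Delta_N(G)$.
As in \cite[Section 4]{BC}, let $e_{(N,\nu)}^G=[\Delta_N(G),\phi_\nu]$. We define
\[
\sigma_N^G=\sum_{\nu}e_{(N,\nu)}^G\in B_k^A(G,G),
\]
where $\nu$ runs over all $G$-invariant characters of $N$. Each $e_{(N,\nu)}^G$
is its own opposite, and hence so is $\sigma_N^G$.
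\end{defi}

\begin{lem}\label{lem:ext}
Let $U\le G\times H$ be covering, with a character $\upsilon$. For $N\unlhd G$
and $L\unlhd H$,
\[
\sigma_N^G\cdot[U,\upsilon]=\sum_{\upsilon'}[(N\times1)U,\upsilon'],
\qquad
[U,\upsilon]\cdot\sigma_L^H=\sum_{\upsilon'}[(1\times L)U,\upsilon'],
\]
where in each sum $\upsilon'$ runs over all extensions of $\upsilon$ to a
character of the subgroup shown.
\end{lem}
\begin{proof}
By (\ref{eq:mackey}), the product $e_{(N,\nu)}[U,\upsilon]$ is
$[(N\times1)U,\upsilon']$ if the rule
\[
\upsilon'(ng,h)=\nu(n)\,\upsilon(g,h)\qquad(n\in N,\ (g,h)\in U)
\]
is well defined, and it is zero otherwise. When well defined, $\upsilon'$ extends
$\upsilon$. Conversely, every extension $\upsilon'$ arises from exactly one
$\nu$, namely $\nu(n)=\upsilon'(n,1)$. This $\nu$ is $G$-invariant because $A$ is
abelian and $p_1(U)=G$. This proves the first formula, and the second is its
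opposite.
\end{proof}

\begin{coro}\label{cor:slide}
\begin{enumerate}[(a)]
\item We have $\sigma_1=1$ and $\sigma_N\sigma_L=\sigma_{NL}$ for $N,L\unlhd G$.
\item If $U\le G\times H$ is covering and $W\unlhd U$, then
$\sigma_{p_1(W)}^G[U,\upsilon]=[U,\upsilon]\,\sigma_{p_2(W)}^H$ for every
character $\upsilon$ of $U$.
\end{enumerate}
\end{coro}
\begin{proof}
(a) The first equality is clear. For the second, apply Lemma \ref{lem:ext} to
$\sigma_N(\sigma_L[\Delta(G),1])$ and to $\sigma_{NL}[\Delta(G),1]$. Both equal
the sum of the $[\Delta_{NL}(G),\phi]$ over all characters $\phi$ that are
trivial on $\Delta(G)$.

(b) For $(g,h)\in W$ we have $(g,1)U=(1,h^{-1})U$. Hence
$(p_1(W)\times1)U=(1\times p_2(W))U$, and the two sums in Lemma \ref{lem:ext}
coincide.
\end{proof}

\begin{nothing}\label{no:top}
A maximal subgroup $X$ of $G$ is normal of index $p$. So the mark of
$\frac1p[G/X]$ at $Y$ is $1$ if $Y\le X$ and $0$ otherwise. Therefore the product
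\[
e_G=\prod_{X\text{ maximal in }G}\Big(1-\frac1p[G/X]\Big)
\]
has mark $1$ at $G$ and mark $0$ at every proper subgroup. Thus it is the
idempotent $e_G^G$ of Gluck and Yoshida \cite{Gl,Yo}. Its image in $B_k^A(G,G)$
is $\te_G=\prod_X(1-a_X)$, where the $a_X=\frac1p[\Delta(X),1]$ are commuting
idempotents.
\end{nothing}

\begin{lem}\label{lem:top}
\begin{enumerate}[(a)]
\item If $U\le G\times H$ is not covering, then $\te_G\,[U,\upsilon]\,\te_H=0$.
\item If $N\in\calN(G)$, then $\te_G$ commutes with every $e_{(N,\nu)}$, and
hence with $\sigma_N$.
\item For every $P$ we have $\sum_{T\le P}|P:T|^{-1}\,\Ind_T^P\,\te_T\,\Res_T^P=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Taking opposites if necessary, assume that $p_1(U)$ lies in a maximal
subgroup $X$. By (\ref{eq:mackey}), $[\Delta(X),1][U,\upsilon]$ is a sum of $p$
conjugates of $[U,\upsilon]$. So $(1-a_X)[U,\upsilon]=0$.

(b) Every maximal subgroup $X$ contains $N$. So by (\ref{eq:mackey}) the product
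of $[\Delta(X),1]$ and $e_{(N,\nu)}$, in either order, is
$[\Delta_N(X),\phi_\nu]$.

(c) By (\ref{eq:marks}), the mark of $\sum_T|P:T|^{-1}\Ind_T^Pe_T$ at any
$Y\le P$ is $|P|^{-1}$ times the number of pairs $(T,g)$ with $Y^g=T$. There are
$|P|$ such pairs, so this element is $1$. Now apply $y\mapsto\widetilde y$.
\end{proof}

\begin{defi}
For $K\in\calN(G)$, set
\[
\theta_K^G=\te_G\cdot\sigma_K\prod_{N\in\calN(G),\ N\not\le K}(1-\sigma_N).
\]
By Corollary \ref{cor:slide}(a) and Lemma \ref{lem:top}(b), the factors are
commuting idempotents.
\end{defi}

\begin{prop}\label{prop:theta}
\begin{enumerate}[(a)]
\item For $K,N\in\calN(G)$, the element $\sigma_N\theta_K=\theta_K\sigma_N$ is
$\theta_K$ if $N\le K$, and $0$ otherwise.
\item $\sum_{K\in\calN(G)}\theta_K=\te_G$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) If $N\le K$, then $\sigma_N\sigma_K=\sigma_K$. Otherwise $1-\sigma_N$ is a
factor of $\theta_K$.

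(b) Expand $1=\prod_{N\in\calN(G)}\big(\sigma_N+(1-\sigma_N)\big)$. The term
indexed by a subset $\calS\subseteq\calN(G)$ is
$\sigma_K\prod_{N\notin\calS}(1-\sigma_N)$, where $K$ is the product of the
members of $\calS$. It vanishes unless $\calS=\{N\in\calN(G)\mid N\le K\}$.
Multiplying the remaining terms by $\te_G$ gives the claim.
\end{proof}

\section{Splitting the category $\Fun$}\label{sec:split}

We now show that $(G/K)^@$ is an invariant that no morphism can change. The
decomposition of $\Fun$ is a formal consequence.

\begin{theorem}\label{thm:vanish}
Let $K\in\calN(G)$ and $L\in\calN(H)$. If
$\theta_K^G\cdot B_k^A(G,H)\cdot\theta_L^H\ne0$, then $(G/K)^@\cong(H/L)^@$.
\end{theorem}
\begin{proof}
Choose a basis element with $z=\theta_K^G[U,\upsilon]\theta_L^H\neq0$. By Lemma
\ref{lem:top}(a), $U$ is covering. Put
\[
U_1=\{(g,h)\in U\mid g\in K\},\qquad U_2=\{(g,h)\in U\mid h\in L\},
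\]
so that $U/U_1\cong G/K$ and $U/U_2\cong H/L$. Let $W\in\calN(U)$. Then
$p_1(W)\in\calN(G)$ and $p_2(W)\in\calN(H)$, and Corollary \ref{cor:slide}(b)
gives
\[
\theta_K^G\,\sigma_{p_1(W)}^G\,[U,\upsilon]\,\theta_L^H
=\theta_K^G\,[U,\upsilon]\,\sigma_{p_2(W)}^H\,\theta_L^H .
\]
By Proposition \ref{prop:theta}(a), the left side is $z$ if $W\le U_1$ and $0$
otherwise, while the right side is $z$ if $W\le U_2$ and $0$ otherwise. So
$W\le U_1$ if and only if $W\le U_2$. Taking $W=U_i\cap\Phi(U)$ for $i=1,2$, we
get
\[
U_1\cap\Phi(U)=U_2\cap\Phi(U).
\]
Lemma \ref{lem:atoric} now gives $(U/U_1)^@\cong(U/U_2)^@$.
\end{proof}

\begin{defi}\label{def:c}
For $M\in\At$ and a $p$-group $P$, set
\[
c_M^P=\sum_{T\le P}\ \sum_{\substack{K\in\calN(T)\\ (T/K)^@\cong M}}
\frac1{|P:T|}\,\Ind_T^P\,\theta_K^T\,\Res_T^P\ \in B_k^A(P,P).
\]
For a fixed $P$, only finitely many of these elements are non-zero.
\end{defi}

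\begin{prop}\label{prop:c}
Let $M,M'\in\At$ and $x\in B_k^A(Q,P)$.
\begin{enumerate}[(a)]
\item The sum of the $c_M^P$ over all $M\in\At$ is $1$.
\item If $M\ne M'$, then $c_M^Q\,x\,c_{M'}^P=0$.
\item We have $c_M^Q\,x=x\,c_M^P$. The $c_M^P$ are orthogonal central idempotents
of $B_k^A(P,P)$.
\item If $K\in\calN(P)$ and $(P/K)^@\cong M$, then
$c_M^Q\,x\,\theta_K^P=x\,\theta_K^P$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) follows from Proposition \ref{prop:theta}(b) and Lemma \ref{lem:top}(c).
In (b), every term of the product has a factor
$\theta_K^T\,(\Res_T^Q\,x\,\Ind_{T'}^P)\,\theta_{K'}^{T'}$ with
$(T/K)^@\cong M$ and $(T'/K')^@\cong M'$. This factor is zero by Theorem
\ref{thm:vanish}. By (a) and (b),
\[
c_M^Q\,x=c_M^Q\,x\,c_M^P=x\,c_M^P .
\]
Taking $x=1$ here and in (b) gives the rest of (c). For (d), Theorem
\ref{thm:vanish} gives $c_{M'}^Q\,x\,\theta_K^P=0$ for all $M'\neq M$, and we
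apply (a).
\end{proof}

\begin{nothing}\label{no:hat}
Let $F\in\Fun$. By Proposition \ref{prop:c}(c), the maps $F(c_M^P)$ form an
idempotent endomorphism of $F$, and these endomorphisms commute with all natural
transformations. They therefore define an idempotent $\widehat c_M$ in the center
of $\Fun$. We write $\widehat c_MF$ for its image on $F$, and $\widehat c_M\Fun$
for the full subcategory of functors with $\widehat c_MF=F$.
\end{nothing}

\begin{theorem}[Block decomposition]\label{thm:main}
Let $k$ be a commutative ring with $p\in k^\times$, and let $A$ be an abelian
group with finitely many elements of order $p$, for instance $A=\CC^\times$.
\begin{enumerate}[(1)]
\item Every $F\in\Fun$ decomposes, naturally in $F$, as
$F=\bigoplus_{M\in\At}\widehat c_MF$.
\item Each $\widehat c_M\Fun$ is an abelian subcategory, closed under
subfunctors, quotients and extensions.
\item The functor $F\mapsto(\widehat c_MF)_{M}$ is an equivalence
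\[
\Fun\;\simeq\;\prod_{M\in\At}\widehat c_M\Fun .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) holds because, at each $P$, the $c_M^P$ are orthogonal idempotents with
sum $1$. In particular each functor $F\mapsto\widehat c_MF$ is a direct summand
of the identity functor, so it is exact. Since $F$ lies in $\widehat c_M\Fun$ if
and only if $\widehat c_{M'}F=0$ for all $M'\neq M$, part (2) follows. For (3),
the functor $(F_M)_M\mapsto\bigoplus_MF_M$ is a quasi-inverse. Indeed, one
composite is the identity by (1). So is the other, because $\widehat c_M$ acts as
$1$ on $F_M$ and as $0$ on $F_{M'}$ for $M'\ne M$.
\end{proof}

This completes the proof of the decomposition. The rest of the section supplies
two complements. The first is property (a) of \cite[5.5]{CM}. It implies that
every block is non-zero, since $\widehat c_MB_k^A(-,M)$ has $c_M^M$ in its value
at $M$.

\begin{prop}
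The idempotent $c_M^P$ is non-zero if and only if $M$ is isomorphic to a
subquotient of $P^@$.
\end{prop}
\begin{proof}
Write $P=P^@\times E$ with $E$ elementary abelian. If $c_M^P\ne0$, then
$M\cong(T/K)^@$ for some $T\le P$ and $K\in\calN(T)$. Put $Z=T\cap E$. As
$\Phi(T)\le P^@$, we have $Z\cap\Phi(T)=1$, and so $KZ\cap\Phi(T)=K$. By Lemma
\ref{lem:atoric}, $M\cong(T/KZ)^@$. This is a quotient of $T/Z$, which embeds in
$P^@$.

Conversely, let $M\cong T/S$ with $T\le P$, and put $K=S\cap\Phi(T)$. Then
$(T/K)^@\cong M$ by Lemma \ref{lem:atoric}. By Proposition \ref{prop:c}(d), the
element $y=\Ind_T^P\theta_K^T\Res_T^P$ satisfies $c_M^Py=y$, so it suffices to
show that $y\neq0$. Expanding the product, $\theta_K^T-\sigma_K^T$ is a linear
combination of elements $\sigma_L^T$ with $L>K$ and of basis elements whose first
projection is a proper subgroup of $T$. None of the subgroups involved is
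conjugate to $\Delta_K(T)$ in $P\times P$, since either its order or the order of
its first projection is different. Also $\phi_\nu$ is trivial only for $\nu=1$.
Hence $[\Delta_K(T),1]$ has coefficient $1$ in $y$.
\end{proof}

\begin{nothing}{\bf The idempotents of Co\c{s}kun and Muslumov.}
The second complement is that our blocks are the same as theirs. We first recall
their definition. Let $\mu$ be the M\"obius function of $\calN(G)$. For
$K\in\calN(G)$ and a $G$-invariant character $\kappa$ of $K$, they put
\[
\varphi_{K,\kappa}^G=\sum_{(L,\lambda)}\mu(K,L)\,\te_G\,e_{(L,\lambda)}^G\,\te_G ,
\]
where $K\le L\in\calN(G)$ and $\lambda$ is a $G$-invariant extension of $\kappa$
to $L$. For $S\unlhd T$, let $\Inf_{T/S}^T=[\{(t,tS)\mid t\in T\},1]$ and let
$\Def_{T/S}^T$ be its opposite. With the orbit sums written out, the idempotent
attached to $M$ and $P$ in \cite[Definitions 4.5 and 5.4]{CM} is
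\begin{equation}\label{eq:CM}
\sum_{(T,S)}\frac1{|N_P(T,S):T|}\sum_{(K/S,\bar\kappa)}
\Ind_T^P\,\Inf_{T/S}^T\,\varphi_{K/S,\bar\kappa}^{T/S}\,\Def_{T/S}^T\,\Res_T^P .
\end{equation}
Here $(T,S)$ runs over the pairs with $T\le P$ and $S\in\calN(T)$, up to
conjugacy, and $N_P(T,S)=N_P(T)\cap N_P(S)$. The inner sum is over the
$K/S\in\calN(T/S)$ with $(T/K)^@\cong M$ and the faithful $T/S$-invariant
characters $\bar\kappa$ of $K/S$.
\end{nothing}

\begin{prop}
The element {\rm(\ref{eq:CM})} is equal to $c_M^P$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:top}(b), the right-hand factor $\te_G$ can be dropped from the
definition of $\varphi_{K,\kappa}^G$. Proposition \ref{prop:theta} gives
$\te_T\sigma_L=\sum_{K\ge L}\theta_K^T$ for $L\in\calN(T)$. So by M\"obius
inversion,
\begin{equation}\label{eq:sumphi}
\theta_K^T=\sum_{K\le L\in\calN(T)}\mu(K,L)\,\te_T\,\sigma_L
=\sum_{\kappa}\varphi_{K,\kappa}^T ,
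\end{equation}
where $\kappa$ runs over all $T$-invariant characters of $K$.

Let $S\in\calN(T)$, and write $\Inf$ and $\Def$ for $\Inf_{T/S}^T$ and
$\Def_{T/S}^T$. Every maximal subgroup $X$ of $T$ contains $S$, and
(\ref{eq:mackey}) gives
\[
\Inf\,a_{X/S}=a_X\,\Inf,\qquad
\Inf\,e_{(L/S,\bar\lambda)}^{T/S}\,\Def=e_{(L,\lambda)}^T ,
\]
where $\lambda$ is the inflation of $\bar\lambda$. Thus
$\Inf\,\te_{T/S}=\te_T\,\Inf$. Since $\calN(T/S)$ is isomorphic to the interval
of $\calN(T)$ above $S$, it follows that
$\Inf\,\varphi_{K/S,\bar\kappa}^{T/S}\,\Def=\varphi_{K,\kappa}^T$.

So the inner sum in (\ref{eq:CM}) is the sum of the
$\Ind_T^P\varphi_{K,\kappa}^T\Res_T^P$ over the pairs $(K,\kappa)$ with
$(T/K)^@\cong M$ and $\ker\kappa=S$. It depends only on the conjugacy class of
$(T,S)$, which has $|P:N_P(T,S)|$ members. We may therefore sum over all pairs
$(T,S)$, with weight $|P:T|^{-1}$. Summing over $S$ removes the condition on
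$\ker\kappa$, and (\ref{eq:sumphi}) then gives the formula of Definition
\ref{def:c}.
\end{proof}

\section{Applications}\label{sec:app}

By Theorem \ref{thm:main}, an indecomposable functor lies in $\widehat c_M\Fun$
for exactly one $M\in\At$. Following \cite{B16,CM}, this $M$ is called its
\emph{vertex}. All $\Ext$-groups between indecomposable functors with different
vertices vanish. We finish by reading off the vertex from a minimal group.

\begin{nothing}
Let $K\unlhd P$ and let $\kappa$ be a $P$-invariant character of $K$. By
\cite[Proposition 4.4]{BC}, there is an idempotent $f_{(K,\kappa)}\in B_k^A(P,P)$
such that $e_{(N,\nu)}f_{(K,\kappa)}$ is $f_{(K,\kappa)}$ if $N\le K$ and
$\nu=\kappa|_N$, and is $0$ otherwise. The simple functor $S_{(P,K,\kappa,[V])}$
of \cite[Section 9]{BC} vanishes on groups of order less than $|P|$, and
$f_{(K,\kappa)}$ does not annihilate its value at $P$. So the next result shows
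that its vertex is $(P/K)^@$. For $A=\CC^\times$ this is
\cite[Theorem 5.13]{CM}.
\end{nothing}

\begin{prop}
Let $F\in\Fun$ be indecomposable. Suppose that $F$ vanishes on the maximal
subgroups of $P$ and that $f_{(K,\kappa)}F(P)\neq0$. Then the vertex of $F$ is
isomorphic to $(P/K)^@$.
\end{prop}
\begin{proof}
Let $0\neq v\in f_{(K,\kappa)}F(P)$. Each $a_X=\frac1p\Ind_X^P\Res_X^P$
annihilates $v$, so $\te_Pv=v$. Also $\sigma_Nv$ is $v$ if $N\le K$ and $0$
otherwise. Hence $\theta_{K\cap\Phi(P)}^Pv=v$. Choose $M\in\At$ isomorphic to
$(P/K)^@$. By Lemma \ref{lem:atoric} and Proposition \ref{prop:c}(d), we get
$c_M^Pv=v$. So $\widehat c_MF\ne0$, and $M$ is the vertex of $F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} R. Boltje, O. Co\c{s}kun, Fibered biset functors,
Adv. Math. 339 (2018), 540--598; arXiv:1612.01117.

\bibitem{B96} S. Bouc, Foncteurs d'ensembles munis d'une double action,
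J. Algebra 183 (1996), 664--736.

\bibitem{Bbook} S. Bouc, \emph{Biset functors for finite groups},
Lecture Notes in Math. 1990, Springer, 2010.

\bibitem{B16} S. Bouc, Idempotents of double Burnside algebras, $L$-enriched
bisets, and decomposition of $p$-biset functors, arXiv:1608.07927.

\bibitem{BR} S. Bouc, N. Romero, The center of a Green biset functor,
Pacific J. Math. 303 (2019), no. 2; arXiv:1902.06245.

\bibitem{CM} O. Co\c{s}kun, R. Muslumov, A categorical decomposition of
$\CC^\times$-fibered $p$-biset functors, arXiv:2505.15163.

\bibitem{Gl} D. Gluck, Idempotent formula for the Burnside algebra with
applications to the $p$-subgroup simplicial complex,
Illinois J. Math. 25 (1981), 63--67.

\bibitem{Gr} C. Greene, On the M\"obius algebra of a partially ordered set,
Adv. Math. 10 (1973), 177--187.

\bibitem{So} L. Solomon, The Burnside algebra of a finite group,
J. Combin. Theory 2 (1967), 603--615.

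\bibitem{Yo} T. Yoshida, Idempotents of Burnside rings and Dress induction
theorem, J. Algebra 80 (1983), 90--105.

\end{thebibliography}

\end{document}
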